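\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Symmetry and segregation in one-dimensional\\
two-population Mean Field Games: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cirant and Verzini proved that the positive solutions of the non-variational
system
\[
-\nu v_i''+g_i(v_j^2)v_i=\lambda_i v_i\ \text{ in }(0,1),\qquad
v_i'(0)=v_i'(1)=0,\qquad \int_0^1v_i^2=1,\qquad \{i,j\}=\{1,2\},
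\]
include infinitely many global branches, that each branch segregates as
$\nu\to0$, and that the first one converges, with uniform Lipschitz bounds, to
the minimizer of a partition problem. We give a short proof of these results
under the original assumptions. First, a reflection argument reduces every
nonconstant solution to a monotone one. Second, three elementary inequalities
show that monotone solutions satisfy $\lambda_i\le C\nu$. Segregation and the
Lipschitz bounds follow at once. No blow-up analysis, Liouville theorem or
exponential decay estimate is needed.
\end{abstract}

\noindent
{\footnotesize \textbf{AMS Subject Classification}. 34B18, 35B25, 35B32, 49N80}

\section{Introduction}

This note concerns the boundary value problem
\begin{equation}\label{sys}
\begin{cases}
-\nu v_1''+g_1(v_2^2)v_1=\lambda_1v_1\\
-\nu v_2''+g_2(v_1^2)v_2=\lambda_2v_2,\qquad v_1,v_2>0 & \text{in }[0,1]\\
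\int_0^1v_i^2\,dx=1,\qquad v_i'(0)=v_i'(1)=0, & i=1,2,
\end{cases}
\end{equation}
with viscosity $\nu>0$. The multipliers $\lambda_i$ are not prescribed. The
couplings $g_i\in C^2([0,\infty))$ are strictly increasing and, for some
$K\ge1$,
\begin{equation}\label{ass}
K^{-1}s\le g_i(s)\le Ks\quad\text{for }s\ge0,\qquad \kappa_i:=g_i'(1)>0.
\end{equation}
In particular $\gamma_i:=g_i'(0)\ge K^{-1}$.

The problem comes from the theory of Mean Field Games \cite{HMC,LL}. If
$\nu=2\tilde\nu^2$, the functions $m_i=v_i^2$ and $u_i=-\tilde\nu\log m_i$ solve
\[
-\tilde\nu u_i''+\tfrac12(u_i')^2+\lambda_i=g_i(m_j),\qquad
-\tilde\nu m_i''-(u_i'm_i)'=0,\qquad j\ne i.
\]
These equations describe an ergodic equilibrium between two populations that
avoid each other, with densities $m_i$ and average costs $\lambda_i$. See
\cite{ABC,C} for models of this kind, and \cite{GKM} for recent work on their
dynamics. For strongly competing systems of gradient type, uniform H\"older and
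Lipschitz estimates are known \cite{NTTV,SZ}. System \eqref{sys} is in general
not of this type. Moreover, the coefficients $\lambda_i/\nu$ need not stay
bounded as $\nu\to0$, as the \emph{trivial} solution $v_1\equiv v_2\equiv1$,
$\lambda_i=g_i(1)$ shows.

Fix $0<\alpha<1$. We regard solutions as points $(\nu,v_1,v_2)$ of
$X=(0,\infty)\times C^{2,\alpha}([0,1])^2$, and adopt the terminology of Cirant
and Verzini \cite{CV}.

\begin{definition}
A set of solutions \emph{segregates} if $\nu$ takes arbitrarily small values on
it, and $\int_0^1v_1v_2\to0$ along each of its sequences with $\nu\to0$.
\end{definition}

The central result of \cite{CV} consists of the next two theorems (Theorems 1.7
and 1.8 of the arXiv version).

\begin{theorem}[Cirant--Verzini]\label{thm:branches}
For each integer $k\ge1$ there is a connected set $\cC_k\subset X$ of
nontrivial solutions of \eqref{sys} with the following properties.
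\begin{itemize}
\item[(i)] On $\cC_k$, each $v_i$ has exactly $k-1$ critical points in $(0,1)$.
\item[(ii)] The closure of $\cC_k$ in $X$ is
$\cC_k\cup\bigl\{\bigl(2\sqrt{\kappa_1\kappa_2}/(\pi k)^2,1,1\bigr)\bigr\}$.
\item[(iii)] The sets $\cC_k$ are pairwise disjoint.
\item[(iv)] $\cC_k$ contains sequences with $\nu\to0$, and
$\|(v_1,v_2)\|_{C^{2,\alpha}}\to\infty$ along each of them.
\item[(v)] $\cC_k$ segregates.
\end{itemize}
\end{theorem}

The limit of the first branch is described by the problem
\begin{equation}\label{limitpb}
\min\left\{\int_0^1\frac{(w_1')^2}{\gamma_1}+\frac{(w_2')^2}{\gamma_2}\;:\;
w_i\in H^1(0,1),\ \int_0^1w_i^2=1,\ w_1w_2\equiv0\right\}.
\end{equation}
Let $x_0\in(0,1)$ be the solution of $\gamma_1x_0^3=\gamma_2(1-x_0)^3$, and put
\[
V_1(x)=\sqrt{\frac{2}{x_0}}\,\cos\frac{\pi x}{2x_0}\;\chi_{[0,x_0]}(x),\qquad
V_2(x)=\sqrt{\frac{2}{1-x_0}}\,\cos\frac{\pi(1-x)}{2(1-x_0)}\;\chi_{[x_0,1]}(x).
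\]

\begin{theorem}[Cirant--Verzini]\label{thm:limit}
On $\cC_1$ the functions $v_i$ are uniformly bounded in Lipschitz norm. Up to
the reflection $x\mapsto1-x$ of the whole branch,
\[
v_i\to V_i\quad\text{in }H^1(0,1)\cap C^{0,\theta}([0,1])\qquad
\text{as $\nu\to0$ along $\cC_1$,}
\]
for every $\theta<1$. Up to the same reflection, $(V_1,V_2)$ is the only
nonnegative minimizer of \eqref{limitpb}.
\end{theorem}

The only earlier proof we know is the original one. It counts critical and
inflection points, treats bounded and unbounded sequences of solutions
separately, and determines the scale of the interface on the first branch.
Beyond the bifurcation setting it takes twenty-eight lemmas and propositions,
six of which are proved by blow-up. Our purpose is to derive both theorems from
two facts. Call a solution \emph{monotone} if $v_1'<0<v_2'$ in $(0,1)$.
\begin{itemize}
\item Every nontrivial solution is made of reflected and rescaled copies of a
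monotone one (Proposition \ref{prop:class}).
\item Every monotone solution satisfies $\lambda_i\le C\nu$ (Proposition
\ref{prop:key}).
\end{itemize}
In \cite{CV} the second fact is deduced from uniform $L^\infty$ bounds, which
are the hard part there. We prove it directly, and the $L^\infty$ and Lipschitz
bounds come out as consequences. The main tool is the function
\begin{equation}\label{F}
F=\nu(v_1')^2+\lambda_1v_1^2+K^2\bigl[\nu(v_2')^2+\lambda_2v_2^2\bigr]
-Kv_1^2v_2^2.
\end{equation}
It is nondecreasing along monotone solutions, and replaces the Hamiltonian that
\eqref{sys} lacks.

\begin{remark}
The reduction to monotone solutions also gives Lipschitz bounds and the limit
profile on every branch, and it characterizes the segregating sequences. See
Remarks \ref{rem:iff} and \ref{rem:allk}. The higher-dimensional statements
\cite[Theorems 1.3 and 1.4]{CV} are neither used nor discussed here.
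\end{remark}

Several ingredients are borrowed. From \cite{CV} we keep the use of global
bifurcation with a nodal invariant, the integral identities and the bound
$\lambda_i\le K$ in Lemma \ref{lem:basic}, and the plan of proving segregation
through $\lambda_i\to0$, with $\kappa_i>0$ preventing a collapse to the trivial
solution. The idea of bounding $\lambda_1$ by a test function supported where
$v_2$ is small is also found there. Matching the two sides of the interface
through a Hamiltonian comes from Berestycki, Lin, Wei and Zhao \cite{BLWZ} and
from \cite{CV}. Lemma \ref{lem:reflect} adapts to \eqref{sys} a comparison
argument for fourth order equations due to van den Berg \cite{vdB}, who builds
on \cite{BCT}. See also Frank and K\"onig \cite{FK} and, for a related result
on the Lane--Emden system, \cite{HJZZ}. Apart from textbook facts, the only
results used without proof are the classical ones collected in Theorem
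\ref{thm:bif}.

Section \ref{sec:prelim} contains elementary preliminaries, and Section
\ref{sec:bif} turns \eqref{sys} into a fixed point equation. In Section
\ref{sec:class} we classify the solutions and construct the branches. Section
\ref{sec:segr} bounds the multipliers, and Section \ref{sec:limit} identifies
the limit.

\textbf{Notation.} We always have $\{i,j\}=\{1,2\}$. Integrals without limits
are over $(0,1)$, and $f^-=\max(-f,0)$. Constants denoted by $C$ depend only on
$g_1,g_2$. Solutions are of class $C^4$, and for each of them we set
\[
m_i=v_i^2,\qquad R_i=g_i(m_j)-\lambda_i,\qquad e_i=\nu(v_i')^2+\lambda_im_i.
\]
The equations then read $\nu v_i''=R_iv_i$.

\section{Preliminaries}\label{sec:prelim}

\begin{lemma}\label{lem:basic}
Every solution of \eqref{sys} satisfies
\begin{gather}
\int R_iv_i=0,\qquad \nu\int(v_i')^2+\int g_i(m_j)m_i=\lambda_i,\label{ident}\\
e_i'=g_i(m_j)m_i',\qquad \int e_i\le2\lambda_i,\label{energy}\\
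0<\lambda_i\le K,\qquad |v_i'/v_i|\le K/\nu,\qquad |v_i'|\le\lambda_i/\nu.
\label{crude}
\end{gather}
\end{lemma}

\begin{proof}
Testing the equation with $1$ and with $v_i$ gives \eqref{ident}, hence
$\lambda_i>0$ and $\int e_i\le2\lambda_i$. Multiplying it by $2v_i'$ gives the
formula for $e_i'$. The function $p_i=v_i'/v_i$ vanishes at $0$ and $1$, and
\begin{equation}\label{riccati}
\nu(p_i'+p_i^2)=g_i(m_j)-\lambda_i.
\end{equation}
Thus $\lambda_i\le\int g_i(m_j)\le K$. Finally, if $f(0)=f(1)=0$ and $f'\le h$
with $h\ge0$, then $|f|\le\int h$. Apply this to $f=\nu p_i$, $h=g_i(m_j)$, and
to $f=-\nu v_i'$, $h=\lambda_iv_i$, noting that $\int v_i\le1$.
\end{proof}

We shall use Sturm's comparison principle in the following form.

\begin{lemma}\label{lem:sturm}
If $w>0$ and $-\nu w''\ge cw$ on $[a,b]$, with $c\in\R$, then
$c\le\pi^2\nu/(b-a)^2$.
\end{lemma}

\begin{proof}
Let $\omega=\pi/(b-a)$ and $\varphi(x)=\sin\omega(x-a)$. Two integrations by
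parts give
$c\int_a^bw\varphi\le\nu\omega^2\int_a^bw\varphi-\nu\omega\,(w(a)+w(b))$.
\end{proof}

The limit problem can be solved by hand.

\begin{lemma}\label{lem:min}
The nonnegative minimizers of \eqref{limitpb} are $(V_1,V_2)$ and its
reflection.
\end{lemma}

\begin{proof}
Let $(w_1,w_2)$ be admissible and $t_i=|\{w_i\ne0\}|$, so that $t_i>0$ and
$t_1+t_2\le1$. Each component $I$ of $\{w_i\ne0\}$ has an endpoint where $w_i$
vanishes. By the sharp Poincar\'e inequality,
$\int_I(w_i')^2\ge\frac{\pi^2}{4|I|^2}\int_Iw_i^2$, with equality only for a
quarter of a sine wave. Summing over $I$,
\[
\int\frac{(w_1')^2}{\gamma_1}+\frac{(w_2')^2}{\gamma_2}\ \ge\
\frac{\pi^2}{4}\left(\frac1{\gamma_1t_1^2}+\frac1{\gamma_2t_2^2}\right).
\]
The right side is smallest exactly at $(t_1,t_2)=(x_0,1-x_0)$, and $(V_1,V_2)$
attains that value. Equality forces each $w_i$ to be a single quarter wave,
whose crest must lie at $0$ or $1$ by continuity.
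\end{proof}

\section{The bifurcation setting}\label{sec:bif}

We need the theorems of Crandall--Rabinowitz and of Rabinowitz. A real number
$\beta$ is a \emph{characteristic value} of an operator $L$ if $1/\beta$ is an
eigenvalue of $L$.

\begin{theorem}[{\cite[Theorem 1.7]{CR}, \cite[Theorem 1.3]{R}}]\label{thm:bif}
Let $E$ be a real Banach space and $G\colon\R\times E\to E$ a compact map of
class $C^2$. Assume that $G(\beta,p)=\beta Lp+o(\|p\|)$ as $p\to0$, locally
uniformly in $\beta$, with $L$ linear and compact. Let $\Sigma$ be the closure
of $\{(\beta,p):p=G(\beta,p),\ p\ne0\}$. If $(\beta,0)\in\Sigma$, then $\beta$
is a characteristic value of $L$. If $\beta^*$ is an algebraically simple
characteristic value, with eigenvector $\phi$, then $(\beta^*,0)\in\Sigma$ and:
\begin{itemize}
\item[(a)] a neighborhood of $(\beta^*,0)$ in $\Sigma$ is a continuous arc
$s\mapsto(\beta^*+o(1),\,s\phi+o(s))$, $|s|<s_0$;
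\item[(b)] the component of $(\beta^*,0)$ in $\Sigma$ is unbounded, or contains
a point $(\beta,0)$ with $\beta\ne\beta^*$.
\end{itemize}
\end{theorem}

We take $\beta=1/\nu$ and the unknowns $p_i=v_i'/v_i$, so that positivity and
the mass constraints hold automatically. Let
$E=\{p\in C([0,1],\R^2):p(0)=p(1)=0\}$. For $p\in E$ let $v_i[p]$ be the
positive multiple of $\exp\int_0^xp_i$ with unit $L^2$ norm, and define
\[
G_i(\beta,p)=J\bigl(\beta g_i(v_j[p]^2)-p_i^2\bigr),\qquad\text{where}\quad
Jf(x)=\int_0^xf-x\int_0^1f.
\]
Then $p=G(\beta,p)$ means that $p_i'+p_i^2-\beta g_i(v_j[p]^2)$ is constant for
$i=1,2$. By \eqref{riccati}, the map $(\beta,p)\mapsto(1/\beta,v_1[p],v_2[p])$
is a bijection from the fixed points with $\beta>0$ onto the solutions of
\eqref{sys}. It is a homeomorphism: convergence of $(\beta,p)$ gives that of
$v_i$ in $C^1$, then that of $\lambda_i$ by \eqref{ident}, then that of $v_i$
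in $C^3$ by the equations, and the converse is clear. The solution set is
closed in $X$, because $v_i=1$ somewhere and so $|\log v_i|\le K/\nu$ by
\eqref{crude}. We identify the two sets from now on.

\begin{lemma}\label{lem:G}
The map $G$ satisfies the assumptions of Theorem \ref{thm:bif}, and $\Sigma$
does not meet $\{\beta=0\}$. The positive characteristic values of $L$ are
algebraically simple. They are given, with their eigenvectors, by
\[
\beta_k=\frac{\pi^2k^2}{2\sqrt{\kappa_1\kappa_2}},\qquad
\phi_k=(-\sqrt{\kappa_1},\sqrt{\kappa_2})\sin k\pi x,\qquad k\ge1.
\]
\end{lemma}

\begin{proof}
The map $G$ is $C^2$ because the $g_i$ are, and it is compact because it sends
bounded sets to bounded sets of $C^1$. We have
$v_j[p]^2=1+2(P_j-\int P_j)+O(\|p\|^2)$, where $P_j(x)=\int_0^xp_j$, and $J$
annihilates constants. So the required expansion holds with
$(Lp)_i=2\kappa_iJP_j$, that is,
\[
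(Lp)_i''=2\kappa_ip_j,\qquad Lp\in E.
\]
The equation $p=\beta Lp$ says that
$w_\pm=\sqrt{\kappa_2}\,p_1\pm\sqrt{\kappa_1}\,p_2$ solve
$w_\pm''=\pm2\beta\sqrt{\kappa_1\kappa_2}\,w_\pm$ with Dirichlet conditions. For
$\beta>0$ this gives $w_+=0$, and then the stated values, each with a
one-dimensional kernel. They are algebraically simple since $L$ is symmetric
for the product $\sum_i\kappa_i^{-1}\int p_iq_i$.

If $p=G(0,p)$, then $v_i=v_i[p]>0$ solves $v_i''=c_iv_i$, with $c_i$ constant
and Neumann conditions. Integration gives $c_i=0$, so $p=0$. Since $0$ is not
a characteristic value, $(0,0)\notin\Sigma$.
\end{proof}

\section{Classification of solutions}\label{sec:class}

Thanks to the Neumann conditions, every solution extends to an even,
$2$-periodic solution of the differential equations on $\R$. The next two
statements refer to this extension.

\begin{lemma}\label{lem:reflect}
The functions $v_1$ and $v_2$ have the same critical points, and both are
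symmetric about each of them.
\end{lemma}

\begin{proof}
Suppose, say, that $v_1'(z)=0<v_2'(z)$; the other cases follow by exchanging
the indices or reversing $x$. Set
\[
r_i(t)=\frac{v_i(z+t)}{v_i(z-t)},\qquad
W_i(t)=v_i'(z+t)v_i(z-t)+v_i(z+t)v_i'(z-t).
\]
Then $r_i(0)=1$, $W_1(0)=0<W_2(0)$, and
\[
r_i'(t)=\frac{W_i(t)}{m_i(z-t)},\qquad
\nu W_i'(t)=\bigl[g_i(m_j(z+t))-g_i(m_j(z-t))\bigr]v_i(z+t)v_i(z-t).
\]
So $r_i'$ has the sign of $W_i$, and $W_i'$ has the sign of $r_j-1$. If $W_2>0$
on $[0,T)$, we obtain on $[0,T]$, one after the other,
\[
r_2\ge1,\qquad W_1\ge0,\qquad r_1\ge1,\qquad W_2\ge W_2(0)>0.
\]
Hence $W_2$ has no first positive zero, and $r_2$ is strictly increasing on
$[0,\infty)$. This is impossible because $r_2$ is periodic. Thus the critical
points are common. The symmetry follows from uniqueness for the Cauchy problem.
\end{proof}

\begin{proposition}\label{prop:class}
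For every nontrivial solution there is an integer $k\ge1$, which we call its
\emph{order}, such that the critical set of each $v_i$ is $\frac1k\Z$. Up to
the reflection $x\mapsto1-x$, the pair $(v_1(x/k),v_2(x/k))$ is a monotone
solution of \eqref{sys} with viscosity $k^2\nu$ and the same multipliers.
\end{proposition}

\begin{proof}
An even function is symmetric about $z$ if and only if $2z$ is a period of it.
By Lemma \ref{lem:reflect}, the common critical set is therefore
$\{z:2z\text{ is a period of }(v_1,v_2)\}$. This is a closed proper subgroup of
$\R$ containing $1$, so it equals $\frac1k\Z$ for some $k$. By symmetry
$\int_0^{1/k}m_i=1/k$, so the rescaled pair solves \eqref{sys} as stated.

If both components increased on $[0,1/k]$, then $R_1$ would be strictly
increasing there, with $R_1(0)=\nu v_1''(0)/v_1(0)\ge0$. Thus $v_1''>0$ on
$(0,1/k)$, contradicting $v_1'(0)=v_1'(1/k)=0$. In the same way they cannot
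both decrease.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branches} (construction of the branches)]
Assign the order $k$ also to the point $(\beta_k,0)$. We claim that the order
is locally constant on $\Sigma\cap\{\beta>0\}$. Since the $\beta_k$ are
isolated, it is enough to consider nontrivial solutions $(\beta^n,p^n)$, of
orders $k_n$, that converge to a point of order $k$. Suitable multiples of
$p_1^n$ converge uniformly to a function $f$ that vanishes exactly on
$\frac1k\Z\cap[0,1]$ and changes sign at each interior zero. Indeed, take
$f=p_1$ if the limit $(\beta,p)$ is nontrivial, and $f=\sin k\pi x$ otherwise,
by Theorem \ref{thm:bif}(a). Since $p_1^n$ vanishes at all multiples of $1/k_n$
and $f\not\equiv0$, the sequence $k_n$ is bounded. If it takes a value $l$
infinitely often, then $f(1/l)=0$ and $f$ does not change sign in $(0,1/l)$.
Hence $l=k$, and the claim follows.

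Let $\cD_k$ be the component of $(\beta_k,0)$ in $\Sigma$. It lies in
$\{\beta>0\}$ by Lemma \ref{lem:G}, so all its points have order $k$. In
particular it contains no other trivial point, and it is unbounded by Theorem
\ref{thm:bif}(b). Since $|p_i|\le K\beta$ by \eqref{crude}, $\beta$ is
unbounded on $\cD_k$.

As $\cD_k$ is connected, every nonempty relatively open and closed subset of
$\cD_k\setminus\{(\beta_k,0)\}$ contains one of the two halves of the arc in
Theorem \ref{thm:bif}(a). So $\cD_k\setminus\{(\beta_k,0)\}$ has at most two
components, and each has $(\beta_k,0)$ in its closure. Let $\cC_k$ be one on
which $\beta$ is unbounded. It satisfies (i), (ii), (iii) and contains
sequences with $\nu\to0$.
\end{proof}

\section{Segregation along the branches}\label{sec:segr}

By Proposition \ref{prop:class}, it remains to study monotone solutions.
Exchanging the indices and replacing $x$ with $1-x$ preserves both the
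assumptions and the monotonicity. Each statement about monotone solutions thus
has a \emph{mirror} statement.

\begin{lemma}\label{lem:three}
Every monotone solution satisfies
\begin{align}
\lambda_1&\le g_1(m_2(x))+\pi^2\nu/x^2 &&(0<x\le1),\label{A}\\
v_2(x)\int_x^1m_1&\le K\lambda_2 &&(0\le x\le1),\label{B}\\
m_1(0)\bigl(\lambda_1-Km_2(0)\bigr)&\le2\lambda_1+2K^2\lambda_2.\label{C}
\end{align}
\end{lemma}

\begin{proof}
Since $R_1$ increases, $-\nu v_1''\ge-R_1(x)v_1$ on $[0,x]$, and Lemma
\ref{lem:sturm} gives \eqref{A}. Since $v_2$ increases, \eqref{ass} and
\eqref{ident} give
\[
v_2(x)\int_x^1m_1\le K\int g_2(m_1)v_2=K\lambda_2\int v_2\le K\lambda_2.
\]
Finally, by \eqref{energy} the function $F=e_1+K^2e_2-Km_1m_2$ of \eqref{F}
satisfies
\[
F'=\bigl(Km_2-g_1(m_2)\bigr)|m_1'|+K\bigl(Kg_2(m_1)-m_1\bigr)m_2'\ge0.
\]
Hence $F(0)\le\int F\le2\lambda_1+2K^2\lambda_2$, which is \eqref{C}.
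\end{proof}

When working with a sequence of solutions we omit its index.

\begin{lemma}\label{lem:tozero}
Along any sequence of monotone solutions with $\nu\to0$, both $\lambda_i\to0$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $\lambda_i\to\Lambda_i\in[0,K]$ with, say,
$\Lambda_1>0$. We show that the solutions approach the trivial one, and then
that this is impossible.

By \eqref{A} and its mirror, $R_i^-\to0$ pointwise in $(0,1)$. Also
$R_i^-\le K$, so \eqref{ident} yields
\begin{equation}\label{L1}
\int|R_i|v_i=2\int R_i^-v_i\le2\|R_i^-\|_{L^2}\to0.
\end{equation}
By \eqref{A} again, $\liminf m_2(\delta)\ge\Lambda_1/K$ for each
$\delta\in(0,1)$. Since $v_2$ increases, \eqref{L1} shows that $R_2\to0$ in
$L^1(\delta,1)$. As $R_2$ is monotone, $R_2\to0$ locally uniformly in $(0,1)$.
In the same sense $m_1$ tends to the constant $c=g_2^{-1}(\Lambda_2)$.

Next, $m_1$ loses no mass in the limit. Along a further subsequence, one of two
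cases occurs.
\begin{itemize}
\item $Km_2(0)\le\lambda_1/2$. Then $m_1\le m_1(0)$ is uniformly bounded, by
\eqref{C}.
\item $Km_2(0)>\lambda_1/2$. Then $v_2$ is bounded away from zero on $[0,1]$,
so $R_2\to0$ in $L^1(0,1)$ by \eqref{L1}. Moreover
$m_1\le Kg_2(m_1)\le K^2+K|R_2|$.
\end{itemize}
In both cases $m_1$ is uniformly integrable, so $c=\lim\int m_1=1$. In
particular $\Lambda_2=g_2(1)>0$, and the mirror argument applies as well.
Therefore $v_i\to1$ and $R_i\to0$ locally uniformly in $(0,1)$, for both $i$.

Now let $w=v_2'-v_1'=|v_1'|+|v_2'|$, which is positive in $(0,1)$.
Differentiating the equations,
\[
-\nu w''=\bigl(2g_2'(m_1)v_1v_2-R_1\bigr)|v_1'|
+\bigl(2g_1'(m_2)v_1v_2-R_2\bigr)|v_2'|.
\]
Eventually the right side is at least $\min(\kappa_1,\kappa_2)\,w$ on
$[\frac14,\frac34]$. Lemma \ref{lem:sturm} then gives
$\min(\kappa_1,\kappa_2)\le4\pi^2\nu$, which contradicts $\nu\to0$.
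\end{proof}

Lemma \ref{lem:three} turns this convergence into a rate.

\begin{proposition}\label{prop:key}
Every monotone solution satisfies $\lambda_1,\lambda_2\le C\nu$.
\end{proposition}

\begin{proof}
By mirror symmetry assume $\lambda_2\le\lambda_1$. If $\lambda_1>1/(8K^3)$,
then $\nu$ is bounded away from zero by Lemma \ref{lem:tozero}, and the claim
follows from $\lambda_1\le K$.

Let $\lambda_1\le1/(8K^3)$. Inequality \eqref{B} at $x=0$ gives
$Km_2(0)\le K^3\lambda_1^2\le\lambda_1/2$. Then \eqref{C} gives
$m_1(0)\le4+4K^2\le8K^2$. For $\delta=1/(16K^2)$ it follows that
$\int_\delta^1m_1\ge1/2$, and so $v_2(\delta)\le2K\lambda_1$ by \eqref{B}.
Finally, \eqref{A} at $x=\delta$ gives
\[
\lambda_1\le4K^3\lambda_1^2+\frac{\pi^2\nu}{\delta^2}
\le\frac{\lambda_1}{2}+\frac{\pi^2\nu}{\delta^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branches} (segregation)]
By Propositions \ref{prop:class} and \ref{prop:key}, a solution of order $k$
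has $\lambda_i\le Ck^2\nu$. Hence, by \eqref{ass} and \eqref{ident},
\begin{equation}\label{overlap}
\Bigl(\int v_1v_2\Bigr)^2\le\int m_1m_2\le K\lambda_1\le Ck^2\nu.
\end{equation}
This proves (v).
\end{proof}

\begin{remark}\label{rem:iff}
Applying \eqref{crude} to the rescaled solution gives
$v_i\ge e^{-K/(k^2\nu)}$. Together with \eqref{overlap}, this shows that
nontrivial solutions of orders $k_n$ and viscosities $\nu_n$ satisfy
$\int v_1v_2\to0$ if and only if $k_n^2\nu_n\to0$.
\end{remark}

\section{The limit of the first branch}\label{sec:limit}

\begin{proposition}\label{prop:limit}
Monotone solutions are uniformly bounded in Lipschitz norm. As $\nu\to0$ they
converge to $(V_1,V_2)$ in $H^1(0,1)\cap C^{0,\theta}([0,1])$, for every
$\theta<1$.
\end{proposition}

\begin{proof}
By \eqref{crude} and Proposition \ref{prop:key}, $|v_i'|\le\lambda_i/\nu\le C$.
Since $v_i=1$ somewhere, the Lipschitz bound follows. Any sequence with
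$\nu\to0$ thus has a subsequence along which $\lambda_i/\nu\to\ell_i\ge0$ and
$v_i\to U_i$ in every $C^{0,\theta}$. It suffices to show that $U_i=V_i$ and
that $v_i'\to V_i'$ in $L^2$.

The function $U_1\ge0$ is nonincreasing, $U_2\ge0$ is nondecreasing,
$\int U_i^2=1$, and $U_1U_2\equiv0$ by \eqref{overlap}. Hence
\[
\{U_1>0\}=[0,a),\qquad\{U_2>0\}=(b,1],\qquad 0<a\le b<1.
\]
We shall determine $a$ and $b$ by means of
\[
H=\frac1\nu\Bigl(\frac{e_1}{\gamma_1}+\frac{e_2}{\gamma_2}-m_1m_2\Bigr),
\]
which would be constant if the $g_i$ were linear.

\underline{Step 1: away from $[a,b]$.} Fix $x\in(0,a)$. Since
$\int_x^1U_1^2>0$, inequality \eqref{B} gives $m_2(x)=O(\nu^2)$. So
$g_1(m_2)/\nu\to0$ uniformly on $[0,x]$. By the first equation,
$v_1\to U_1$ in $C^2([0,x])$, with $-U_1''=\ell_1U_1$ and $U_1'(0)=0$. As $a$
is the first zero of $U_1$ and $\int U_1^2=1$,
\[
\ell_1=\frac{\pi^2}{4a^2},\qquad
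U_1(t)=\sqrt{\frac2a}\,\cos\frac{\pi t}{2a}\quad\text{on }[0,a].
\]
Thus $e_1(x)/\nu\to U_1'(x)^2+\ell_1U_1(x)^2=\pi^2/(2a^3)$. On the other hand,
by \eqref{energy},
\[
e_2(x)=\lambda_2m_2(0)+\int_0^xg_2(m_1)m_2'\le Cm_2(x)=O(\nu^2),
\]
and in particular $v_2'(x)\to0$. The mirror statements hold on $(b,1)$. We
conclude that $v_i'\to U_i'$ pointwise in $(0,1)\setminus[a,b]$, and that
\begin{equation}\label{Hlim}
H\to h_1:=\frac{\pi^2}{2\gamma_1a^3}\quad\text{on }(0,a),\qquad
H\to h_2:=\frac{\pi^2}{2\gamma_2(1-b)^3}\quad\text{on }(b,1).
\end{equation}

\underline{Step 2: across $[a,b]$.} By \eqref{energy},
\[
H'=\sum_{i=1}^2\Bigl(\frac1{\gamma_i}-\frac{m_j}{g_i(m_j)}\Bigr)\frac{e_i'}{\nu}.
\]
Each $e_i$ is monotone and $0\le e_i\le C\nu$, so $\int|e_i'|\le C\nu$. Given
$\eps>0$, choose $\eta>0$ such that $|1/\gamma_i-s/g_i(s)|\le\eps$ for
$0<s<\eta$ and both $i$. Then choose $x\in(0,a)$ and $y\in(b,1)$ with
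$U_1(x)^2<\eta$ and $U_2(y)^2<\eta$. By monotonicity, eventually $m_1,m_2<\eta$
on $[x,y]$, whence $\int_x^y|H'|\le C\eps$. Since $\eps$ is arbitrary,
\eqref{Hlim} shows that $h_1=h_2$ and that $H\to h_1$ uniformly on $[a,b]$.
Using the bounds on $v_i'$ and $\lambda_i/\nu$ once more,
\[
(b-a)h_1=\lim\int_a^bH\le C\lim\sum_{i=1}^2\int_a^b\bigl(|v_i'|+m_i\bigr)=0,
\]
because each $v_i$ is monotone and tends to zero uniformly on $[a,b]$. So
$a=b$, and $h_1=h_2$ becomes $\gamma_1a^3=\gamma_2(1-a)^3$. Hence $a=x_0$ and
$U_i=V_i$. Finally, $v_i'\to V_i'$ almost everywhere by Step 1, and so in $L^2$
by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The continuous function $v_1(0)-v_1(1)$ does not vanish on the connected set
$\cC_1$. So either $\cC_1$ or its reflection consists of monotone solutions.
Apply Proposition \ref{prop:limit} and Lemma \ref{lem:min}.
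\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:branches}]
Only the divergence of the norms in (iv) is left. Suppose that a sequence in
$\cC_k$ with $\nu\to0$ were bounded in $C^{2,\alpha}$. The corresponding
monotone solutions would be bounded in $C^{2,\alpha}$ too, and would converge
to $(V_1,V_2)$ in $C^1$ by Proposition \ref{prop:limit} and Ascoli's theorem.
But $V_1$ has a corner at $x_0$.
\end{proof}

\begin{remark}\label{rem:allk}
Propositions \ref{prop:class} and \ref{prop:limit} extend Theorem
\ref{thm:limit} to every branch. Extend $V_i$ to an even $2$-periodic function.
On $\cC_k$ we have $|v_i'|\le Ck$, and as $\nu\to0$ the solutions converge in
$H^1\cap C^{0,\theta}$ either to $(V_1,V_2)(kx)$ or to $(V_1,V_2)(1-kx)$.
\end{remark}

\end{document}
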